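\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{citethm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\KC}{\mathit{KC}}
\newcommand{\X}{\mathcal{X}_{\mathit{Kh}}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\gen}{\mathfrak{s}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title[Genus bounds from the refined $s$-invariants]{A short proof of the genus bounds from the refined $s$-invariants}
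\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz and Sarkar showed that each stable cohomology operation
refines Rasmussen's slice genus bound. The main step is that the
Reidemeister maps on Khovanov homology commute with such operations. We
deduce this from an Euler characteristic count, by truncating the
complex of a tangle at quantum shift zero. The resulting proof of their
theorem uses no arc algebras and no move-by-move cancellations, and it
does not assume that the Khovanov homotopy type is a link invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In~\cite{LSa}, Lipshitz and Sarkar attached to a link diagram $D$ a
spectrum $\X(D)=\bigvee_q\X^q(D)$ whose cohomology is Khovanov homology.
In~\cite{LSb} they used it to sharpen Rasmussen's bound on the slice
genus~\cite{Ras}. The purpose of this paper is to give a simpler proof
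of their bounds.

We first recall the statement. Fix a field $\F$ and a stable cohomology
operation
$\alpha\colon\widetilde H^*(\cdot;\F)\to\widetilde H^{*+n}(\cdot;\F)$
with $n>0$. Let $C(D)$ be the Bar-Natan complex over $\F$, with its
descending quantum filtration $\Filt_q$. For a knot diagram $D$ and an
odd integer $q$ there are maps
\begin{equation}\label{eq:zigzag}
\Kh^{-n,q}(D;\F)\xrightarrow{\ \alpha\ }\Kh^{0,q}(D;\F)
\xleftarrow{\ \pi\ }H^0(\Filt_qC(D))\xrightarrow{\ j\ }H^0(C(D)),
\end{equation}
where $\pi$ is induced by the quotient by $\Filt_{q+2}$ and $j$ by
inclusion. The last group is isomorphic to $\F^2$.

\begin{definition}
Put $V_q(D)=j(\pi^{-1}(\im\alpha))$. The integer $q$ is
\emph{$\alpha$-half-full} if $V_q(D)\neq0$, and \emph{$\alpha$-full} if
$V_q(D)$ contains a basis of $H^0(C(D))$.
\end{definition}

\begin{definition}\label{def:rs}
For a knot $K$ with diagram $D$ and mirror $\overline K$, set
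\begin{align*}
r_+^\alpha(K)&=\max\{q\mid q\text{ is $\alpha$-half-full}\}+1,&
r_-^\alpha(K)&=-r_+^\alpha(\overline K),\\
s_+^\alpha(K)&=\max\{q\mid q\text{ is $\alpha$-full}\}+3,&
s_-^\alpha(K)&=-s_+^\alpha(\overline K).
\end{align*}
\end{definition}

All link cobordisms below are smooth and oriented.

\begin{theorem}[{\cite[Theorem 1]{LSb}}]\label{thm:main}
Let $\nu$ be any of $r_+^\alpha$, $r_-^\alpha$, $s_+^\alpha$,
$s_-^\alpha$. Then $\nu$ is a knot invariant. If the knots $K_1$ and
$K_2$ are joined by a connected cobordism of genus $g$ in
$[0,1]\times S^3$, then
\[
|\nu(K_1)-\nu(K_2)|\leq 2g.
\]
Moreover, $|\nu(K)|\leq 2g_4(K)$ for every knot $K$.
\end{theorem}

As in~\cite{LSb}, this follows by combining Rasmussen's argument with the
next result. Here $F_S$ is the cobordism map as defined by
Bar-Natan~\cite{BN}; see Section~\ref{sec:movies}.

\begin{theorem}[{cf.\ \cite[Theorem 4]{LSb}}]\label{thm:commute}
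For any movie of a link cobordism $S$ from $D_1$ to $D_2$, the map
$F_S\colon\Kh(D_1;\F)\to\Kh(D_2;\F)$ commutes with $\alpha$.
\end{theorem}

The difficulty in Theorem~\ref{thm:commute} lies in the Reidemeister
moves, and the original proof treats them in two stages. First,
equivalences of spectra are built in~\cite[Section 6]{LSa} by listing,
for each move, a sequence of acyclic subcomplexes and quotient complexes
to cancel. For the third move this takes place in a six-dimensional cube.
Second, the resulting maps are identified in~\cite[Section 3.2]{LSb} with
the usual ones, using Khovanov's bimodules over the arc
algebras~\cite{Kh1} and the rigidity of invertible complexes of such
bimodules~\cite{Kh2}. The later treatments known to us, such
as~\cite{LLSt,LLSf}, prove more but still rest on these cancellations.

We replace both stages by one argument. In the complex of the tangle
where the move occurs, keep only the summands whose quantum shift, after
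removing closed circles, is nonnegative. This truncation $P$ is spanned
by Khovanov generators, so it comes from a spectrum. For the first two
moves, a degree count shows that \emph{every} local homotopy equivalence
is given, up to sign and homotopy, by the zigzag
\[
\KC(D)\xleftarrow{\ \text{projection}\ }P
\xrightarrow{\ \text{inclusion}\ }\KC(D').
\]
The same count applies to the insertion of any word representing the
trivial braid, and the third move follows formally. We never need a
formula for a Reidemeister map, and we never check by hand that a complex
is acyclic.

The new step is Proposition~\ref{prop:key}; the tools around it are
known. Realizing maps by subcomplexes and quotients is the method
of~\cite{LSa,LSb}. Replacing the third move by the insertion of a
six-crossing braid appears in~\cite{Bal,LSa}, and composing with an
inverse braid is a device of~\cite{Kh2,BN}. The degree count combines
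Bar-Natan's delooping~\cite{BNfast} with his computation of the
degree-zero endomorphisms of a crossingless tangle~\cite[Section 8]{BN}.
We describe $\X(D)$ through the Burnside category,
following~\cite{HKK,LLSp,LLSc}, and it is thanks to that description that
no framings appear. From those papers we use only the construction and
its formal properties.

Section~\ref{sec:BN} sets up the chain-level cobordism maps and proves
that connected cobordisms of knots give quasi-isomorphisms.
Theorem~\ref{thm:commute} is proved in Section~\ref{sec:commute}, and
Theorem~\ref{thm:main} in Section~\ref{sec:bounds}.
Section~\ref{sec:remarks} contains an example and a by-product.

\section{Bar-Natan's complex and its cobordism maps}\label{sec:BN}

The material in this section is standard, and comes
from~\cite{Lee,Ras,BN,Tur,MTV}.

\subsection{Tangles and movies}\label{sec:movies}

For $h\in\{0,1\}$ let $A_h=\Z[x]/(x^2-hx)$ be the Frobenius algebra with
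\[
\epsilon(1)=0,\quad\epsilon(x)=1,\quad
\Delta(1)=1\otimes x+x\otimes1-h\,1\otimes1,\quad\Delta(x)=x\otimes x.
\]
Set $\deg1=1$ and $\deg x=-1$. Applied to the cube of resolutions of an
oriented link diagram $D$, the algebra $A_0$ gives the Khovanov complex
$\KC(D)$, and $A_1\otimes\F$ gives $C(D)$. Both have a basis of
\emph{Khovanov generators}. Such a generator is a vertex $v$ of the cube
together with a labeling of the circles of the resolution $D_v$ by $1$ or
$x$. Its quantum grading is the sum of the degrees of the labels and the
shift
\begin{equation}\label{eq:shift}
c(v)=|v|+n_+-2n_-,
\end{equation}
where $n_\pm$ count the positive and negative crossings. The generators
of quantum grading at least $q$ span $\Filt_qC(D)$.

Under $A_0$, a surface $\Sigma$ induces a homogeneous map of degree
$\chi(\Sigma)$. Under $A_1$ it induces the same map plus terms of higher
degree. In particular, $\Filt_q/\Filt_{q+2}=\KC^{*,q}(D)\otimes\F$.

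Two choices of signs on the edges of the cube give complexes that we
identify by multiplying each vertex by a sign. The cube is connected, so
this identification is unique up to an overall sign. Overall signs will
not matter, because stable operations are additive.

Now let $T$ be an oriented tangle diagram in a disk, with $2m$ endpoints.
Bar-Natan regards its cube of resolutions as a formal complex $\br T$,
in which $T_v$ carries the shift~\eqref{eq:shift}, computed from the
crossings of $T$. A \emph{morphism} $\br T\to\br{T'}$ is a matrix of
integer combinations of cobordisms in the cylinder over the disk, modulo
the sphere, torus and four-tube relations. We do not require morphisms
to be chain maps. A cobordism $\Sigma$ from $T_u$ to $T'_v$ has
\emph{degree}
\begin{equation}\label{eq:degree}
\chi(\Sigma)-m+c'(v)-c(u),
\end{equation}
where $c'$ is the shift for $T'$. The differential of $\br T$ has degree
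zero. An \emph{equivalence} is a chain homotopy equivalence whose maps
and homotopies all have degree zero.

\begin{citethm}[{\cite[Sections 4--6]{BN}}]\label{thm:BN}
If $T$ and $T'$ differ by a Reidemeister move, there is an equivalence
$\br T\to\br{T'}$. Gluing tangles in the plane corresponds to taking the
tensor product of their complexes.
\end{citethm}

Both algebras $A_h$ satisfy the three relations. Indeed, a sphere gives
$\epsilon(1)=0$, a torus gives $\epsilon(2x-h)=2$, and each side of the
four-tube relation gives $x_1+x_2+x_3+x_4-2h\in A_h^{\otimes4}$.

Fix a diagram outside the disk, and write $D[T]$ for the link diagram
obtained by inserting $T$. Extending cobordisms by a product outside the
disk, a morphism $\br T\to\br{T'}$ induces maps
$\KC(D[T])\to\KC(D[T'])$ and $C(D[T])\to C(D[T'])$. We use Koszul signs
with $\br T$ as the first tensor factor. Then chain maps induce chain
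maps, and homotopies induce homotopies.

A cobordism $S\subset[0,1]\times S^3$ misses $[0,1]\times\{z\}$ for a
generic point $z$. After an isotopy it is therefore presented by a
\emph{movie}: a sequence of planar isotopies, Reidemeister moves, cups,
caps and saddles~\cite{CS}. The movie may start and end at any prescribed
diagrams $D_1$ and $D_2$ of the two links. To each Reidemeister move
assign an equivalence between the two small tangles involved; any choice
will do. To a cup, cap or saddle assign the map induced by that surface
at each vertex of the cube. The composite is a chain map
\[
F_S\colon C(D_1)\to C(D_2),\qquad
F_S(\Filt_q)\subset\Filt_{q+\chi(S)},
\]
which preserves the homological grading. Its associated graded map is the
corresponding composite $\KC(D_1)\otimes\F\to\KC(D_2)\otimes\F$, also
written $F_S$. We do not need to know how $F_S$ depends on the movie.

\subsection{Connected cobordisms}

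The elements $a=x$ and $b=1-x$ of $A_1$ are orthogonal idempotents, and
\begin{equation}\label{eq:ab}
1=a+b,\quad \epsilon(a)=1,\quad\epsilon(b)=-1,\quad
\Delta(a)=a\otimes a,\quad\Delta(b)=-b\otimes b.
\end{equation}
Give the regions of $D$ the checkerboard coloring in which the unbounded
region is white. For any orientation $o$ of the underlying link, take the
resolution oriented by $o$. Label a circle $a$ if the region on its left
is black, and $b$ otherwise. This defines a cycle in $C(D)$; let $\gen_o$
be its homology class.

\begin{citethm}[{\cite{Lee,Tur}; \cite[Section 2]{MTV}}]
The classes $\gen_o$ form a basis of $H^*(C(D))$. For a knot, both lie in
homological grading $0$.
\end{citethm}

The next result is Rasmussen's~\cite[Section 4]{Ras}. We follow his
proof, with the familiar basepoint action in place of formulas for the
Reidemeister maps.

\begin{prop}\label{prop:iso}
If $S$ is a connected cobordism between knots, then
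$F_S\colon H^0(C(D_1))\to H^0(C(D_2))$ is an isomorphism.
\end{prop}

\begin{proof}
We claim that, for a single step of a movie, $\gen_{o'}$ has nonzero
coefficient in the image of $\gen_o$ exactly when some orientation of
that step induces $o$ and $o'$.

For cups and caps this is read off from~\eqref{eq:ab}. The two arcs at a
saddle border a common region. They have the same label exactly when that
region is to the left of both or to the right of both, that is, when $o$
extends over the saddle. In that case \eqref{eq:ab} gives
$\gen_o\mapsto\pm\gen_{o'}$. Otherwise the arcs lie on different circles,
and $\gen_o\mapsto0$ because $ab=0$.

For a Reidemeister move, mark a point outside the disk on each link
component. Multiplication by $x$ at a marked point is a chain map, and it
commutes with every map induced from inside the disk. It acts on $\gen_o$
by $1$ or $0$ according as the region to the left of the point is black
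or white. Hence the joint eigenspaces of these operators on homology are
the lines $\F\gen_o$. The Reidemeister map is an isomorphism on homology,
and the coloring outside the disk does not change. So it carries each
line onto the line of the corresponding orientation. This proves the
claim.

Now multiply the matrices of the steps. The nonzero terms contributing to
the $(o',o)$ entry correspond to the orientations of $S$ inducing $o$ and
$o'$. There are exactly two orientations of $S$, and they differ at both
ends. So the matrix of $F_S$ has exactly one nonzero entry in each row
and each column.
\end{proof}

\section{Cobordism maps and cohomology operations}\label{sec:commute}

We recall the Khovanov spectrum in Section~\ref{sec:review} and introduce
a filtration in Section~\ref{sec:weight}. Section~\ref{sec:Reid} uses it
to treat the Reidemeister moves, and Section~\ref{sec:Morse} treats the
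remaining moves.

\subsection{The Khovanov homotopy type of a diagram}\label{sec:review}

By a \emph{Burnside cube} $G$ we mean a functor from a cube $\{0,1\}^N$
to the Burnside category. It is specified by a finite set of generators
at each vertex, a finite correspondence along each edge, and a bijection
between the two composite correspondences around each square. The
bijections must satisfy a hexagon relation on each three-dimensional
face~\cite[Proposition 4.3]{LLSc}. Counting the elements of the
correspondences gives a cube of nonnegative integer matrices. Let
$\Tot(G)$ be its total cochain complex, which is dual to the complex of
that name in~\cite{LLSc}. We suppress overall shifts of the homological
grading, which are realized by suspension.

\begin{citethm}[{\cite{LLSp}; \cite[Sections 5--7]{LLSc}}]\label{thm:LLS}
Every Burnside cube $G$ has a realization $|G|$, a finite CW spectrum
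with cellular cochain complex $\Tot(G)$, and the following hold.
\begin{enumerate}
\item\label{it:map} Suppose a Burnside cube on
$\{0,1\}\times\{0,1\}^N$ has faces $G_0$ and $G_1$. Then the chain map
$\Tot(G_0)\to\Tot(G_1)$ given by the edges between these faces is induced
by a map $|G_1|\to|G_0|$.
\item\label{it:face} If all generators of $G$ lie on one face, then $|G|$
is a suspension of the realization of that face, compatibly with the
identification of their cochain complexes.
\item\label{it:Kh} A link diagram $D$ has a Burnside cube $G_D$ with
$\Tot(G_D)=\KC(D)$, whose realization agrees with $\X(D)$ cell for cell.
Its generators are the Khovanov generators, and its correspondences
record the nonzero entries of the edge maps. The bijection on a square is
forced unless one circle splits and then merges again. In that case it is
the ladybug matching, which depends only on that circle and the two
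surgery arcs.
\end{enumerate}
\end{citethm}

The realization is the iterated mapping cone of a cube of wedges of
spheres. Thus \eqref{it:face} expresses that the cones of $*\to Y$ and
$Y\to *$ are $Y$ and its suspension. It includes the case of a reordering
of the coordinates.

In particular, $\alpha$ acts on $H^*(\Tot(G);\F)$. Call a chain map
between such complexes \emph{compatible} if it commutes with $\alpha$ on
cohomology with coefficients in $\F$. Maps induced by maps of spectra are
compatible. So are composites, negatives and homotopy inverses of
compatible maps. We will use the following standard consequence of
Theorem~\ref{thm:LLS}; compare~\cite[Section 3]{SSS}.

\begin{lemma}\label{lem:sub}
Suppose that a set $B$ of generators of $G$ spans a subcomplex $P$ of
$\Tot(G)$. Then $G$ restricts to Burnside cubes on $B$ and on its
complement, with complexes $P$ and $\Tot(G)/P$. The inclusion
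$P\to\Tot(G)$ and the projection $\Tot(G)\to\Tot(G)/P$ are compatible.
\end{lemma}

\begin{proof}
No element of an edge correspondence leads out of $B$. So a path of such
elements with both ends in $B$ stays in $B$, and one with both ends in
the complement stays in the complement. Hence the bijections on squares
restrict to both sets.

Now join two copies $G_0$ and $G_1$ of $G$ by identity correspondences.
By the first paragraph, we may restrict this larger cube by keeping only
$B$ in $G_0$, or by deleting $B$ from $G_1$.
Theorem~\ref{thm:LLS}\eqref{it:map}, applied to these two restrictions,
realizes the inclusion and the projection respectively.
\end{proof}

\subsection{The weight filtration}\label{sec:weight}

\begin{definition}
A \emph{state} $\sigma$ of a tangle diagram $T$ is a vertex $v$ of its
cube together with a labeling of the closed components of $T_v$ by $1$ or
$x$. Its \emph{weight} is
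\[
\wt(\sigma)=c(v)+\#\{\text{labels }1\}-\#\{\text{labels }x\}.
\]
Let $T_\sigma$ be the union of the arcs of $T_v$, taken up to isotopy
relative to the boundary.
\end{definition}

Each Khovanov generator of $D[T]$ determines a state of $T$. Sorting the
generators by state gives a decomposition of abelian groups
\begin{equation}\label{eq:states}
\KC(D[T])=\bigoplus_\sigma\KC(D[T_\sigma]).
\end{equation}
The closed components of $T_v$ play no part in the surgeries at crossings
outside the disk. So the description in
Theorem~\ref{thm:LLS}\eqref{it:Kh} gives, on the face determined by $v$,
\begin{equation}\label{eq:restrict}
G_{D[T]}\big|_{\text{generators in state }\sigma}=G_{D[T_\sigma]}.
\end{equation}

A morphism $\phi\colon\br T\to\br{T'}$ induces a block matrix with
respect to~\eqref{eq:states}. Write $\phi_{\tau\sigma}$ for its block
from the state $\sigma$ of $T$ to the state $\tau$ of $T'$.

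\begin{lemma}\label{lem:weight}
Suppose that $\phi$ has degree zero and $\phi_{\tau\sigma}\neq0$. Then
$\wt(\sigma)\leq\wt(\tau)$. If equality holds, then $T_\sigma=T'_\tau$
and $\phi_{\tau\sigma}$ is an integer multiple of the identity.
\end{lemma}

\begin{proof}
By linearity we may assume that $\phi$ is a single cobordism of degree
zero. Let a dot on a surface denote multiplication by $x$. Cap each
incoming circle with a disk, dotted if $\sigma$ labels the circle $x$.
Cap each outgoing circle with a disk, dotted if $\tau$ labels the circle
$1$. The coefficients of $1$ and $x$ in $y\in A_0$ are $\epsilon(xy)$ and
$\epsilon(y)$, so the resulting surface $\Sigma$ induces
$\phi_{\tau\sigma}$. If $\Sigma$ has $k$ dots, then \eqref{eq:degree}
gives
\[
\wt(\sigma)-\wt(\tau)=\chi(\Sigma)-2k-m.
\]

A closed component of $\Sigma$ contributes an integer factor. As $A_0$ is
graded, this factor vanishes unless the Euler characteristic of the
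component is twice its number of dots. We may therefore discard the
closed components without changing $\chi(\Sigma)-2k$.

Each boundary circle of $\Sigma$ contains at least two of the $2m$
vertical segments over the endpoints of $T$. So $\Sigma$ now has at most
$m$ components, each of Euler characteristic at most $1$, and
$\chi(\Sigma)-2k\leq m$. Equality forces $\Sigma$ to consist of $m$
undotted disks, each joining an arc of $T_\sigma$ to an arc of $T'_\tau$
with the same endpoints. Such a surface is abstractly a product, so it
induces the identity.
\end{proof}

\subsection{The Reidemeister maps}\label{sec:Reid}

Call a state \emph{isolated} if no state at an adjacent vertex of the
cube has the same weight.

\begin{prop}\label{prop:key}
Let $T$ be a tangle diagram with an isolated state, and let $T_0$ be a
tangle diagram with no crossings and no closed components. Then every
equivalence $f\colon\br{T_0}\to\br T$ induces a compatible map
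$\KC(D[T_0])\to\KC(D[T])$. The same holds for every equivalence in the
opposite direction.
\end{prop}

\begin{proof}
The second statement follows from the first by taking homotopy inverses.
For the first, let $d$ be the differential of $\br T$. Choose a homotopy
inverse $f'$ and a homotopy $H$, both of degree zero, with
$ff'-\Id=dH+Hd$. Let $e$ be an isolated state of $T$. Let $0$ denote the
only state of $T_0$, which has weight $0$. Taking the $(e,e)$ block gives
\[
f_{e0}\,f'_{0e}-\Id=\sum_\sigma\bigl(d_{e\sigma}H_{\sigma e}
+H_{e\sigma}d_{\sigma e}\bigr).
\]
A nonzero term on the right would have $\wt(\sigma)=\wt(e)$, by
Lemma~\ref{lem:weight}. It would also have $\sigma$ and $e$ at adjacent
vertices, since it contains a block of $d$. As $e$ is isolated, the right
side is zero, and $f_{e0}f'_{0e}=\Id$. Lemma~\ref{lem:weight} now gives
$0\leq\wt(e)\leq0$, and hence
\begin{equation}\label{eq:unit}
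\wt(e)=0,\qquad T_e=T_0,\qquad f_{e0}=\pm\Id.
\end{equation}

Define
\[
P=\bigoplus_{\wt(\sigma)\geq0}\KC(D[T_\sigma])\ \subset\ \KC(D[T]).
\]
The differential of $\KC(D[T])$ is the sum of $d$ and a part coming from
the crossings outside the disk. The former does not decrease weight, and
the latter preserves each state. So $P$ is a subcomplex. Moreover,
$d_{e\sigma}=0$ whenever $\wt(\sigma)\geq0$: for positive weight this is
Lemma~\ref{lem:weight}, and for weight zero it holds because $e$ is
isolated. So the projection $p$ of $P$ onto the summand of $e$ is a chain
map. We obtain
\[
\KC(D[T_0])\xleftarrow{\ p\ }P\xrightarrow{\ i\ }\KC(D[T]),
\]
where $i$ is the inclusion. Both maps are compatible, by
Lemma~\ref{lem:sub}, equation~\eqref{eq:restrict} and
Theorem~\ref{thm:LLS}\eqref{it:face}.

By Lemma~\ref{lem:weight}, the image of $f$ lies in $P$, and $H$
preserves $P$. Thus $f=i\circ\bar f$, where
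$\bar f\colon\KC(D[T_0])\to P$ is a homotopy equivalence with inverse
$f'\circ i$. By~\eqref{eq:unit}, $p\circ\bar f=\pm\Id$. So $\bar f$ is a
homotopy inverse of the compatible map $\pm p$. Hence $\bar f$ is
compatible, and so is $f=i\circ\bar f$.
\end{proof}

\begin{prop}\label{prop:Reid}
Every equivalence between the two tangles of a Reidemeister move induces
a compatible map of Khovanov complexes.
\end{prop}

\begin{proof}
A kink has two states of different weights at one vertex, and a single
state at the other. One of the first two is therefore isolated, and
Proposition~\ref{prop:key} covers the first move.

Next consider the diagram of any braid word, with its strands oriented
arbitrarily. Its resolution into vertical strands has no closed
components. Neither does any adjacent resolution, since that contains
just one cap and one cup. The weights at the adjacent vertices thus
differ by $\pm1$ from the weight of the vertical state, which is
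therefore isolated. So Proposition~\ref{prop:key} applies to every
equivalence between the complex of a braid word and the complex $\br1$ of
the empty word. This covers the second move.

The two sides of a third move are three-letter braid words $\beta$ and
$\beta'$, with some orientation of the strands. Let
$\rho\colon\br\beta\to\br{\beta'}$ be the given equivalence. Write
$\bar\beta$ for the inverse word of $\beta$, and $\otimes$ for stacking.
Second Reidemeister moves and Theorem~\ref{thm:BN} provide equivalences
$\eta\colon\br1\to\br{\bar\beta\beta}$ and
$\mu\colon\br{\beta\bar\beta}\to\br1$. Then
$\eta'=(\Id\otimes\rho)\circ\eta$ is an equivalence
$\br1\to\br{\bar\beta\beta'}$, and we have a diagram
\begin{equation}\label{eq:R3}
\vcenter{\xymatrix@C=10ex{
\br\beta\ar[r]^-{\Id\otimes\eta}\ar@{=}[d]&
\br{\beta\bar\beta\beta}\ar[r]^-{\mu\otimes\Id}
\ar[d]^{\Id\otimes\Id\otimes\rho}&
\br\beta\ar[d]^{\rho}\\
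\br\beta\ar[r]^-{\Id\otimes\eta'}&
\br{\beta\bar\beta\beta'}\ar[r]^-{\mu\otimes\Id}&
\br{\beta'}.
}}
\end{equation}
The left square commutes by definition. The right square commutes because
$\mu$ and $\rho$ act on different tensor factors. Each horizontal arrow
is induced, in a smaller disk, by an equivalence between a braid word and
the empty word. So both rows induce compatible homotopy equivalences of
Khovanov complexes. Up to homotopy, $\rho$ is the inverse of the top row
followed by the bottom row, and so it too induces a compatible map.
\end{proof}

\subsection{Cups, caps and saddles}\label{sec:Morse}

These are handled as in~\cite[Section 3.3]{LSb}.

\begin{proof}[Proof of Theorem~\ref{thm:commute}]
It is enough to show that each step of the movie gives a compatible map.
A planar isotopy does not change the Burnside cube, and Reidemeister
moves are covered by Proposition~\ref{prop:Reid}.

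A cup induces the inclusion of the generators that label the new circle
$1$. A cap induces the projection onto the generators that label the
disappearing circle $x$. Both maps are compatible by Lemma~\ref{lem:sub}
and~\eqref{eq:restrict}, with $T$ the circle.

For a saddle, put a crossing at the site of the saddle so that its $0$-
and $1$-resolutions are the diagrams before and after the move. The
Burnside cube of this new diagram has the cubes of those two diagrams as
opposite faces, and the edges between them give the saddle map. This map
is compatible by Theorem~\ref{thm:LLS}\eqref{it:map}.
\end{proof}

\section{The genus bounds}\label{sec:bounds}

The remaining deduction is that of~\cite[Section 4]{LSb}, arranged so as
to give independence of the diagram as well.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the moment, regard $r_+^\alpha$ and $s_+^\alpha$ as functions of a
knot diagram $D$. For $q\gg0$ we have $\Filt_q=0$, so $V_q(D)=0$. For
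$q\ll0$ we have $\Filt_q=C(D)$ and $\pi=0$, so $V_q(D)=H^0(C(D))$. Hence
the maxima in Definition~\ref{def:rs} exist.

Let $S$ be a connected cobordism of genus $g$ from $K_1$ to $K_2$, so
that $\chi(S)=-2g$. Choose any diagrams $D_1$ and $D_2$ of these knots,
and a movie of $S$ between them. Then $F_S$ maps each group
in~\eqref{eq:zigzag} for $(D_1,q)$ to the corresponding group for
$(D_2,q-2g)$. It commutes with $\pi$ and $j$ because it is filtered, and
with $\alpha$ by Theorem~\ref{thm:commute}. Therefore
\[
F_S\bigl(V_q(D_1)\bigr)\subset V_{q-2g}(D_2).
\]
By Proposition~\ref{prop:iso}, $F_S$ takes nonzero elements of
$H^0(C(D_1))$ to nonzero elements, and bases to bases. So
$\nu(D_2)\geq\nu(D_1)-2g$ for $\nu=r_+^\alpha$ and for $\nu=s_+^\alpha$.
The reversed movie gives the same inequality with $D_1$ and $D_2$
exchanged. Thus
\[
|\nu(D_1)-\nu(D_2)|\leq2g.
\]
Taking $S$ to be a product shows that $\nu$ depends only on the knot.
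Mirroring $S$ gives the same conclusions for $r_-^\alpha$ and
$s_-^\alpha$.

Finally, let $U$ be the crossingless diagram of the unknot. Its Khovanov
homology lies in homological grading $0$, so $\alpha$ vanishes on it.
Hence $V_q(U)=\Filt_{q+2}C(U)$. This space is nonzero exactly when
$q\leq-1$, and is all of $C(U)$ exactly when $q\leq-3$. So all four
invariants vanish on the unknot. Removing a small ball centered on a
slice surface of genus $g_4(K)$ gives a connected cobordism of that genus
from $K$ to the unknot, and therefore $|\nu(K)|\leq2g_4(K)$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\begin{remark}
The second Reidemeister move illustrates the truncation. The two-crossing
tangle has five states. In homological grading $-1$ there is one, of
weight $-1$, and in grading $1$ there is one, of weight $1$. In grading
$0$ there are the vertical state, of weight $0$, and the two labelings of
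the small circle, of weights $\pm1$. The two states of weight $-1$ form
the cokernel of $i$, and the two of weight $1$ form the kernel of $p$.
These are the two pairs cancelled in the usual proof of invariance. For
longer words the weights select the acyclic pieces in the same way, and
one does not have to list them.
\end{remark}

\begin{remark}
The argument also reproves the invariance of the Khovanov homotopy
type~\cite{LSa}. In Proposition~\ref{prop:key}, the maps $i$ and $p$ are
homotopy equivalences over $\Z$. The maps of finite spectra that induce
them are therefore stable equivalences, by Whitehead's theorem. This
handles the first two moves, and the bottom row of~\eqref{eq:R3} handles
the third. The argument does not show that the map of spectra associated
to a cobordism is independent of the movie. That is proved, up to sign,
in~\cite{LLSf}, and is not needed for the genus bounds.
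\end{remark}

\end{document}
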